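# Decomposability in Modular Discrete-Event Systems: Reductions Are Tractable, Implication Is EXPTIME-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A specification of a modular system is decomposable if it is the parallel composition of its projections to the local alphabets. To make the verification of decomposability cheaper, Lin et al. proposed to replace a distribution of the alphabet by an equivalent set of smaller distributions, called a reduction. Only partial procedures have been available to verify and construct reductions. We show that both tasks can be solved in polynomial time, and we characterize the distributions that have a reduction. The main tool is the gluing argument of Komenda and Masopust for systems whose shared events are observable. With it, we prove that implication between distributions of languages coincides with implication between join dependencies of relational databases. We then show that the general implication problem is EXPTIME-complete, even if every premise has two components. In particular, it is EXPTIME-complete to decide whether multivalued dependencies imply a join dependency. The best lower bound previously known to us is NP-hardness, from 1983.

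## I. Introduction

Modular supervisory control avoids the construction of a global plant by solving one small problem for each module. This usually requires a specification that is *decomposable* with respect to the local alphabets [1], [2].

For a specification given by a deterministic automaton with $m$ states and for $n$ local alphabets, the direct test of decomposability explores about $m^{n+1}$ states. It is therefore useful to know when one test with many alphabets can be replaced by several tests with few alphabets. More generally, one may ask when decomposability with respect to some distributions of the alphabet implies decomposability with respect to another. The question quantifies over all languages, and so even its decidability is not obvious.

### Distributions of Languages

Komenda, Masopust, and van Schuppen [3] treated the distributions that arise in coordination control, where every local alphabet contains all shared events. They showed that tests with two alphabets suffice in this case.

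Lin, Ware, Su, and Wonham [4] introduced the general notion. A *reduction* of a distribution is a set of smaller distributions that together define the same decomposable languages.

Lin, Masopust, Wonham, and Su [5] studied how to generate reductions automatically. They validate a candidate by a substitution technique, and they refute it by a template of counterexamples. They describe this solution as partial. We know of no earlier decision procedure for the verification of reductions, and of no characterization of the distributions that have one.

### Dependencies of Relations

The relational counterpart of a distribution is a *join dependency*. A join dependency with two components is a *multivalued dependency*. Implication between join dependencies is decided in exponential time by the chase [6], [7].

Maier, Sagiv, and Yannakakis [8] showed that implication is polynomial if the conclusion is a multivalued dependency, and NP-hard if it is a join dependency and functional dependencies are allowed among the premises. Fischer and Tsou [9] proved NP-hardness for multivalued premises alone. Chandra, Lewis, and Makowsky [10] proved EXPTIME-completeness for the much larger class of full implicational dependencies. To the best of our knowledge, the gap between NP-hardness and EXPTIME has remained open for join dependencies.

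Gyssens and Paredaens [11] decomposed a join dependency along so-called hinges, and Gyssens [12] proved that this decomposition minimizes the size of its largest member.

These results do not directly apply to languages. Tuples that agree on their common attributes can always be joined, whereas strings that agree on their common events may impose a cyclic order. For instance, $ab$, $bc$, and $ca$ are not the projections of one string to $\{a,b\}$, $\{b,c\}$, and $\{c,a\}$.

In this paper, we remove this obstacle with an idea of Komenda and Masopust [1]. They showed that if all shared events are observable, then local strings that are consistent with one observation can be glued into a global string. We create this situation artificially, by giving each witness string private copies of some events. One glued string then orders all the witnesses at once. We obtain the following results.

1. Implication between distributions is the same for languages and for relations, and hence it is decidable (Theorem 3).
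2. Reductions can be verified in polynomial time. A distribution has a reduction if and only if the removal of one of its alphabets disconnects the remaining events. A reduction whose largest member is as small as possible can be computed in polynomial time (Theorem 8).
3. The general implication problem is EXPTIME-complete, for languages and for relations, even if all premises have two components (Theorem 11).

## II. Preliminaries and Definitions

Let $\Sigma$ be a finite alphabet of events. For a set $X$ of events, the projection $P_X$ erases from a string all events outside $X$. We write $|w|_a$ for the number of occurrences of $a$ in $w$.

### A. Distributions and Reductions

A *distribution* of $\Sigma$ is a set $\Delta=\{\Sigma_1,\dots,\Sigma_n\}$ of nonempty, pairwise incomparable subsets of $\Sigma$ whose union is $\Sigma$. The sets $\Sigma_i$ are its *components*, and $|\Delta|=n$ is its *size*. A distribution of size two is *binary*. We write $\Delta\preceq\Theta$ if every component of $\Delta$ is contained in a component of $\Theta$.

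A language $L\subseteq\Sigma^*$ is *decomposable* with respect to $\Delta$ if
$$L=\big\|_{i=1}^n P_{\Sigma_i}(L)=\{w\in\Sigma^*\mid P_{\Sigma_i}(w)\in P_{\Sigma_i}(L)\text{ for all } i\}.$$
The inclusion from left to right always holds.

**Definition 1.** A set $\mathcal D$ of distributions *implies* $\Delta$, written $\mathcal D\models\Delta$, if every language that is decomposable with respect to all members of $\mathcal D$ is decomposable with respect to $\Delta$. The set $\mathcal D$ is *equivalent* to $\Delta$ if, in addition, $\{\Delta\}$ implies every member of $\mathcal D$. A *reduction* of $\Delta$ is an equivalent set whose members all have size less than $|\Delta|$. Its *width* is the largest size of a member.

The width determines the exponent in the cost of testing decomposability by means of the reduction.

### B. Join Dependencies

A *tuple* is a map $t\colon\Sigma\to\mathbb N$, and a *relation* is a set of tuples. A relation $r$ *satisfies* the join dependency $\Delta$ if it contains every tuple that agrees, on each component of $\Delta$, with some member of $r$. The member may depend on the component.

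The *canonical tuples* of $\Delta=\{\Sigma_1,\dots,\Sigma_n\}$ are $t_1,\dots,t_n$, where
$$t_i(a)=\begin{cases}0 & \text{if } a\in\Sigma_i,\\ i&\text{otherwise.}\end{cases}$$
The zero tuple is denoted by $t_0$. Let $\operatorname{cl}_{\mathcal D}(\Delta)$ be the least relation that contains $t_1,\dots,t_n$ and satisfies all members of $\mathcal D$. This is the result of the chase [6], [7].

A tuple $t$ is *admissible* if $t(a)\in\{0\}\cup\{i\mid a\notin\Sigma_i\}$ for every $a$. The admissible tuples form a relation that satisfies every distribution. Hence $\operatorname{cl}_{\mathcal D}(\Delta)$ has at most $(n+1)^{|\Sigma|}$ tuples, and it can be computed in exponential time.

We use the following result of Maier, Sagiv, and Yannakakis [8].

> Given a set $\mathcal D$ of join dependencies and a binary join dependency $\Theta$, it is decidable in polynomial time whether every relation satisfying $\mathcal D$ satisfies $\Theta$.

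## III. Implication for Languages and for Relations

We begin with the gluing step. Komenda and Masopust use it to show that a modular plant with observable shared events satisfies modified observation consistency [1, proof of Lemma 5]. In the formulation below, $\Sigma$ plays the role of the observable events, and $\Lambda_i$ consists of the private unobservable events of module $i$.

**Lemma 2.** Let $\Sigma_1,\dots,\Sigma_n\subseteq\Sigma$, and let $\Lambda_1,\dots,\Lambda_n$ be sets of events that are pairwise disjoint and disjoint from $\Sigma$. Let $w\in\Sigma^*$, and let $v_i\in(\Sigma_i\cup\Lambda_i)^*$ satisfy $P_{\Sigma_i}(v_i)=P_{\Sigma_i}(w)$ for all $i$. Then there is a string $x$ with $P_\Sigma(x)=w$ and $P_{\Sigma_i\cup\Lambda_i}(x)=v_i$ for all $i$.

*Proof.* Write $v_1=u_0a_1u_1\cdots a_ku_k$, where $a_1\cdots a_k=P_{\Sigma_1}(w)$ and $u_j\in\Lambda_1^*$. Insert $u_0$ at the beginning of $w$, and insert $u_j$ immediately after the $j$th occurrence of an event of $\Sigma_1$. Do the same for $v_2,\dots,v_n$. The events inserted for one index are erased by $P_\Sigma$ and by the projections of all other indices. Hence the resulting string is as required. ∎

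We can now relate the two notions of implication.

**Theorem 3.** For a set $\mathcal D$ of distributions of $\Sigma$ and a distribution $\Delta=\{\Sigma_1,\dots,\Sigma_n\}$, the following are equivalent:

1. $\mathcal D\models\Delta$;
2. every relation that satisfies all members of $\mathcal D$ satisfies $\Delta$;
3. $t_0\in\operatorname{cl}_{\mathcal D}(\Delta)$.

In particular, implication is decidable in exponential time.

*Proof.* To show that 1) implies 2), we assign to a relation $r$ the language $L(r)$ of all strings whose count vector $(|w|_a)_{a\in\Sigma}$ belongs to $r$. We have $P_X(w)\in P_X(L(r))$ if and only if the count vector of $w$ agrees on $X$ with a member of $r$. Every tuple is the count vector of some string. Therefore, $L(r)$ is decomposable with respect to a distribution if and only if $r$ satisfies it, and 2) follows.

If 2) holds, then $\operatorname{cl}_{\mathcal D}(\Delta)$ satisfies $\Delta$. Since $t_0$ agrees with $t_i$ on $\Sigma_i$ for every $i$, we obtain 3).

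Assume 3), and let $L$ be decomposable with respect to all members of $\mathcal D$. Consider a string $w$ and witnesses $w_1,\dots,w_n\in L$ with $P_{\Sigma_i}(w_i)=P_{\Sigma_i}(w)$. We need to show that $w\in L$.

Identify each event $a$ with the pair $(a,0)$, and put $\Lambda_i=(\Sigma\setminus\Sigma_i)\times\{i\}$. Let $v_i$ be obtained from $w_i$ by renaming every event $a\notin\Sigma_i$ to $(a,i)$. Lemma 2 provides a string $x$ that projects to $w$ and to every $v_i$.

For an admissible tuple $t$, define $x_t\in\Sigma^*$ as follows: keep in $x$ only the events of the form $(a,t(a))$, and then drop their second coordinates. Then
$$x_{t_0}=w,\qquad x_{t_i}=w_i\quad(i=1,\dots,n),$$
and
$$P_X(x_t)=P_X(x_{t'})\quad\text{whenever } t \text{ and } t' \text{ agree on } X. \tag{1}$$

Let $r$ be the set of admissible tuples $t$ with $x_t\in L$. It contains $t_1,\dots,t_n$. Let $\Theta\in\mathcal D$, and let $t$ agree with a member of $r$ on each $X\in\Theta$. Then $t$ is admissible, and (1) gives $P_X(x_t)\in P_X(L)$ for all $X\in\Theta$. Since $L$ is decomposable with respect to $\Theta$, we have $x_t\in L$, that is, $t\in r$.

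Thus, $r$ satisfies all members of $\mathcal D$, and hence it contains $\operatorname{cl}_{\mathcal D}(\Delta)$. In particular, $t_0\in r$, which means that $w\in L$. ∎

The proof shows that if the implication fails, then the finite language $L(\operatorname{cl}_{\mathcal D}(\Delta))$ is a counterexample. Implication is therefore unchanged if only regular or only finite languages are considered. Event counts also underlie the counterexample template of [5]. Theorem 3 shows that no other kind of counterexample is ever needed.

From now on, we argue with relations. We record the well-known case of a single premise.

**Corollary 4.** We have $\{\Delta\}\models\Theta$ if and only if $\Delta\preceq\Theta$.

*Proof.* If $\Delta\preceq\Theta$, then a tuple that agrees with a member of $r$ on each component of $\Theta$ does so on each component of $\Delta$. Conversely, let $X\in\Delta$ be contained in no component of $\Theta$. The relation of all $0/1$ tuples that are not identically zero on $X$ satisfies $\Delta$. It violates $\Theta$, because $t_0$ agrees on each $Y\in\Theta$ with the indicator of $X\setminus Y$. ∎

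## IV. Verification and Construction of Reductions

In this section, we fix $\Delta=\{\Sigma_1,\dots,\Sigma_n\}$ with $n\ge2$. We split $\Delta$ into parts that cannot be split further, and we determine how a candidate reduction can imply each of them. The splitting is a form of the hinge decomposition of [11], and the optimality of its width for relations is due to Gyssens [12]. We include proofs because the verification algorithm needs the more precise Lemma 7.

The *graph* of a distribution $\Theta$ has the vertex set $\Sigma$, and two events are adjacent if they lie in a common component. We call $\Theta$ *prime* if, for every $X\in\Theta$, the subgraph induced by $\Sigma\setminus X$ is connected.

If $\Theta$ is not prime, there is $X\in\Theta$ and a partition of $\Sigma\setminus X$ into nonempty sets $A$ and $B$ with no edge between them. For every other component $Y$, the set $Y\setminus X$ is a nonempty clique, and so it lies in $A$ or in $B$. We *split* $\Theta$ into the distributions
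$$\begin{aligned}\Theta_A&=\{X\cup B\}\cup\{Y\in\Theta\setminus\{X\}\mid Y\setminus X\subseteq A\},\\ \Theta_B&=\{X\cup A\}\cup\{Y\in\Theta\setminus\{X\}\mid Y\setminus X\subseteq B\}.\end{aligned}$$
Both have size at least two, and
$$(|\Theta_A|-1)+(|\Theta_B|-1)=|\Theta|-1. \tag{2}$$

**Lemma 5.** The set $\{\Theta_A,\Theta_B\}$ is equivalent to $\Theta$.

*Proof.* We have $\Theta\preceq\Theta_A$ and $\Theta\preceq\Theta_B$. Conversely, let $r$ satisfy $\Theta_A$ and $\Theta_B$, and let $t$ agree with $s_Y\in r$ on each $Y\in\Theta$. Let $t'$ be equal to $t$ on $X\cup A$ and to $s_X$ on $B$. Then $t'$ agrees with $s_X$ on $X\cup B$, and with $s_Y$ on every other component $Y$ of $\Theta_A$. Hence $t'\in r$. Now $t$ agrees with $t'$ on $X\cup A$, and with $s_Y$ on every other component $Y$ of $\Theta_B$. Hence $t\in r$. ∎

Starting with $\Delta$, we split in any order until all distributions are prime. We call the resulting distributions the *pieces* of $\Delta$. By (2), there are at most $n-1$ pieces, and they can be computed in polynomial time. By Lemma 5, the set of pieces is equivalent to $\Delta$.

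Every piece $\Theta$ satisfies $\Delta\preceq\Theta$ and has the form
$$\Theta=\{\Sigma_i\cup B_i\mid i\in H\},\qquad H\subseteq\{1,\dots,n\},\quad |H|=|\Theta|,$$
where $B_i$ is disjoint from $\Sigma_i$ and from all other components of $\Theta$. This follows by induction, since a split adds to one component a set of events that occur in no other retained component.

Consider a piece $\Theta$ with $|H|\ge3$, and put $\Gamma=\bigcup_{i\in H}\Sigma_i$. For $i\in H\cup\{0\}$, let $s_i$ be the restriction to $\Gamma$ of the tuple $t_i$ associated with $\Delta$.

**Lemma 6.** Let $s\colon\Gamma\to\mathbb N$ agree on each $\Sigma_k$, $k\in H$, with one of the maps $s_i$, $i\in H$. Then $s=s_i$ for some $i\in H\cup\{0\}$.

*Proof.* For $i\in H$, the set $\Gamma\setminus\Sigma_i$ is connected in the graph of $\{\Sigma_k\mid k\in H\}$. Indeed, $\Theta$ is prime, and a path in its graph that passes through $B_k$ enters and leaves $B_k$ through $\Sigma_k$, so that this part of the path can be omitted.

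Suppose that $s(a)=i\neq0$. The value $i$ occurs only in $s_i$. Hence $a\notin\Sigma_i$, and $s$ agrees with $s_i$ on every $\Sigma_k$, $k\in H$, that contains $a$. By connectivity, $s$ has the value $i$ on all of $\Gamma\setminus\Sigma_i$. Every $\Sigma_k$ with $k\in H\setminus\{i\}$ meets this set, and so $s$ agrees with $s_i$ on all these components.

If $s$ also took a value $j\notin\{0,i\}$, then $s_i$ and $s_j$ would agree on $\Sigma_k$ for a third index $k\in H$. This is impossible, because $s_i$ has the value $i$ on the nonempty set $\Sigma_k\setminus\Sigma_i$. Hence $s$ is zero on $\Sigma_i$, and $s=s_i$. ∎

A *branch* of $\Theta$ is a connected component $F$ of the subgraph induced by $\Sigma\setminus\Gamma$ in the graph of $\Delta$. Let $\partial F\subseteq\Gamma$ be the set of its neighbors outside $F$. Since $\Delta\preceq\Theta$, all neighbors of an event of $B_i$ lie in $\Sigma_i\cup B_i$. Therefore, every branch $F$ lies in some $B_i$, and then $\partial F\subseteq\Sigma_i$.

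Each branch defines a binary distribution
$$\Delta_F=\{F\cup\partial F,\ \Sigma\setminus F\},$$
and $\Delta\preceq\Delta_F$. For $X\subseteq\Sigma$, we define
$$\widehat X=(X\cap\Gamma)\cup\bigcup_{F\cap X\neq\emptyset}\partial F,$$
where $F$ ranges over the branches. A distribution $\Delta'$ *resolves* $\Theta$ if for every $X\in\Delta'$ there is $i\in H$ with $\widehat X\subseteq\Sigma_i$.

**Lemma 7.** Let $\Theta$ be a piece of size at least three, and let $\mathcal R$ be a set of distributions with $\Delta\preceq\Delta'$ for all $\Delta'\in\mathcal R$.

1. If $\mathcal R\models\Theta$, then some member of $\mathcal R$ resolves $\Theta$. Such a member has size at least $|\Theta|$.
2. If some member of $\mathcal R$ resolves $\Theta$, and $\mathcal R\models\Delta_F$ for every branch $F$ of $\Theta$, then $\mathcal R\models\Theta$.

*Proof.* To prove 1), we extend every map $s\colon\Gamma\to\mathbb N$ to a tuple $\ell(s)$. At each event of a branch $F$, the value of $\ell(s)$ is the restriction $s|_{\partial F}$, coded injectively by a natural number. Let
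$$r=\{\ell(s_i)\mid i\in H\}.$$
The tuple $\ell(s_0)$ is not in $r$, but it agrees with $\ell(s_i)$ on $\Sigma_i\cup B_i$ for every $i\in H$. Thus, $r$ violates $\Theta$, and hence it violates some $\Delta'\in\mathcal R$. Let $t\notin r$ agree with a member of $r$ on each component of $\Delta'$.

Since $\Delta\preceq\Delta'$, the tuple $t$ agrees with a member of $r$ on every $\Sigma_k$, and in particular on any two adjacent events. Consequently, $t$ is constant on each branch $F$, and this constant is the code of $t|_{\partial F}$. In other words, $t=\ell(t|_\Gamma)$. Lemma 6 and $t\notin r$ now give $t=\ell(s_0)$.

For every $X\in\Delta'$, the tuple $\ell(s_0)$ therefore agrees on $X$ with some $\ell(s_i)$, $i\in H$. This means that $s_i$ is zero on $\widehat X$, that is, $\widehat X\subseteq\Sigma_i$. Hence $\Delta'$ resolves $\Theta$.

For the size bound, every $\Sigma_k$ with $k\in H$ lies in some $X\in\Delta'$. Then $\Sigma_k\subseteq\widehat X\subseteq\Sigma_i$ for some $i$, and incomparability gives $\widehat X=\Sigma_k$. Different indices $k$ thus require different components $X$.

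To prove 2), let $\Delta'\in\mathcal R$ resolve $\Theta$, and let $r$ satisfy $\mathcal R$. Suppose that $t$ agrees with $u_i\in r$ on $\Sigma_i\cup B_i$ for every $i\in H$. Fix $X\in\Delta'$, and choose $i$ with $\widehat X\subseteq\Sigma_i$.

We modify $u_i$ on the branches that meet $X$, one at a time. For such a branch $F\subseteq B_k$, the current tuple agrees with $t$ on $\partial F\subseteq\widehat X$, and $u_k$ agrees with $t$ on $F\cup\partial F$. Since $r$ satisfies $\Delta_F$, we may replace the values on $F$ by those of $t$ and remain in $r$.

The final tuple agrees with $t$ on $X$. As $X\in\Delta'$ was arbitrary and $r$ satisfies $\Delta'$, we obtain $t\in r$. ∎

The lemmas combine into a complete solution of the reduction problem.

**Theorem 8.** Let $\Delta$ be a distribution of size $n\geq2$.

1. Given $\Delta$ and a set $\mathcal R$ of distributions, it is decidable in polynomial time whether $\mathcal R$ is equivalent to $\Delta$, and hence whether it is a reduction of $\Delta$.
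2. The distribution $\Delta$ has a reduction if and only if it is not prime. In that case, its pieces form a reduction of minimum width with at most $n-1$ members.

*Proof.* We claim that $\mathcal R$ is equivalent to $\Delta$ if and only if

- (a) $\Delta\preceq\Delta'$ for every $\Delta'\in\mathcal R$;
- (b) $\mathcal R$ implies every binary piece, and it implies $\Delta_F$ for every branch $F$ of every larger piece;
- (c) every piece of size at least three is resolved by a member of $\mathcal R$.

If $\mathcal R$ is equivalent to $\Delta$, then (a) holds by Corollary 4. Condition (b) holds because $\Delta$ implies the distributions listed there, and (c) holds by Lemma 7. Conversely, (a)–(c) and Lemma 7 show that $\mathcal R$ implies every piece, and hence $\Delta$. By (a), $\Delta$ implies every member of $\mathcal R$.

Conditions (a) and (c) can be checked directly in polynomial time. Condition (b) consists of at most $n(|\Sigma|+1)$ implications with binary conclusions. By Theorem 3 and [8], each of them can be decided in polynomial time. This proves 1).

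For 2), let $w$ be the largest size of a piece. Every set equivalent to $\Delta$ has a member of size at least $w$. For $w\ge3$, this is Lemma 7. For $w=2$, it holds because $\{\Sigma\}$ does not imply $\Delta$, by Corollary 4. If $\Delta$ is prime, then $w=n$, and there is no reduction. Otherwise, $w<n$ by (2), and the pieces form a reduction of width $w$. ∎

The following example shows why the branches have to be taken into account.

**Example 9.** Writing sets of events as strings, let
$$\Delta=\{ab,\ bc,\ ca,\ ad,\ be,\ cf\}.$$
Three splits give the pieces
$$\{ad,abcef\},\quad\{be,abcdf\},\quad\{cf,abcde\},\quad\Theta=\{abd,bce,caf\}.$$
The minimum width is therefore three, and the exponent in the test of decomposability drops from seven to four.

Now replace $\Theta$ by $\Delta'=\{abd,bce,caf,def\}$. The new candidate is implied by $\Delta$, and $\Delta'$ and $\Theta$ have the same maximal restrictions to $\Gamma=\{a,b,c\}$. However, the branches of $\Theta$ are $\{d\}$, $\{e\}$, and $\{f\}$, and $\widehat{\{d,e,f\}}=\Gamma$. Neither $\Delta'$ nor any of the binary members resolves $\Theta$. Hence the candidate is not a reduction.

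## V. Complexity of the General Implication Problem

Theorem 8 relies on the premises being implied by the conclusion. We now show that, without this assumption, the exponential upper bound of Theorem 3 is tight.

We first simulate an alternating machine by a system that changes one variable at a time and has one operation combining two states. Simulation by reversible local changes is familiar from constraint logic [13]. Here, the combining operation supplies alternation. We then encode the system by binary distributions.

### A. A Switching System

Alternating polynomial space equals EXPTIME [14]. Fix an alternating polynomial-space machine $M$ for an EXPTIME-complete language, and fix an input. Let $T$ be the tape alphabet, and let $1,\dots,p$ be the tape cells. We may assume that there is a single accepting final configuration and that every universal step has two outcomes.

A *situation at cell $i$* is a tuple $\theta=(q,j,i,a)$ consisting of a machine state $q$, a head position $j$, the cell $i$, and a symbol $a\in T$. If $\kappa$ gives the contents of all other cells, then $\theta[\kappa]$ denotes the configuration with state $q$, head position $j$, symbol $a$ in cell $i$, and $\kappa$ elsewhere.

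We describe the steps of $M$ by *gates*, which are triples $\rho=(\alpha,\beta,\gamma)$ of situations at the same cell. A universal step from $\alpha=(q,i,i,a)$ gives one gate, in which $\beta$ and $\gamma$ describe its two outcomes. Each existential transition from $\alpha$ gives one gate with $\beta=\gamma$. There are polynomially many gates.

The *accepted* configurations form the least set that contains the accepting final configuration and has the following property: for every gate $(\alpha,\beta,\gamma)$ and every $\kappa$, if it contains $\beta[\kappa]$ and $\gamma[\kappa]$, then it contains $\alpha[\kappa]$.

The system has a *control* variable $h$, variables $z_1,\dots,z_p$ with values in $T\cup\{*\}$, and variables $y_1,y_2$ with values in $\{0,1,*\}$. The values of $h$, and the restrictions they impose on the other variables, are as follows.

| Value of $h$ | Allowed values of $z_i$ | Allowed values of $(y_1,y_2)$ |
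|---|---|---|
| pair $(q,j)$ | $T$, for every $i$ | all |
| situation $(q,j,i,a)$ | $\{a,*\}$ | all |
| gate $\rho$ at cell $i$ | $\{*\}$ | $\{0,1\}\times\{0,1\}$ |
| port $\rho^{bb'}$ of a gate at cell $i$, where $bb'\in\{11,10,01\}$ | $\{*\}$ | $(b,b')$ |

In the last three rows, every $z_k$ with $k\ne i$ must have a value in $T$.

We make the domains $D_c$ of the variables $c$ disjoint, and we call their elements *literals*. A control literal and a literal of another variable are *in conflict* if the former does not allow the latter. A *state* is a conflict-free set containing exactly one literal of each variable.

The *switches* are the following sets of literals of one variable:

- $\{v,*\}$, for every value $v$ of a variable other than $h$;
- $\{(q,j),(q,j,i,a)\}$, for every situation $(q,j,i,a)$;
- $\{\alpha,\rho^{11}\}$, $\{\beta,\rho^{10}\}$, $\{\gamma,\rho^{01}\}$, and $\{\rho^{bb'},\rho\}$, for every gate $\rho=(\alpha,\beta,\gamma)$ and each of its ports;
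- $\{v\}$, for every literal $v$.

A *move* along a switch $\{u,v\}$ replaces $u$ by $v$ in a state, provided that the result is a state. A *crossing* takes two states that agree on all variables except possibly $y_1$ and $y_2$, and it replaces the value of $y_1$ in the first by its value in the second. The result is again a state, since every conflict involves the control.

States represent configurations in the following way, where $\kappa$ is read from the variables $z_k$, $k\neq i$.

- With control $(q,j)$, a state represents the configuration with state $q$, head position $j$, and tape $z_1\cdots z_p$.
- With a situation $\theta$ as its control, it represents $\theta[\kappa]$.
- With a gate $(\alpha,\beta,\gamma)$ or one of its ports as its control, it represents $\alpha[\kappa]$, $\beta[\kappa]$, or $\gamma[\kappa]$, according to whether $y_1y_2$ is $11$, $10$, or $01$.

A state is *good* if it represents an accepted configuration. The only states that represent nothing have a gate as their control and $y_1y_2=00$. We call such a state good if both $\beta[\kappa]$ and $\gamma[\kappa]$ are accepted.

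Let $S_0$ and $G$ be the states with a pair as control and with $y_1y_2=00$ that represent the accepting final configuration and the initial configuration, respectively. Then $S_0$ is good, and $G$ is good if and only if $M$ accepts the input.

**Lemma 10.** The set of good states is closed under moves and crossings. If $M$ accepts the input, then $G$ can be derived from $S_0$ by moves and crossings.

*Proof.* Every move that changes a state preserves the represented configuration:

- A switch of $z_i$ is possible only if the control is a situation $(q,j,i,a)$, and then it exchanges $a$ and $*$.
- A switch of $y_1$ or $y_2$ is possible only if the control is a pair or a situation.
- A switch between $(q,j)$ and $(q,j,i,a)$ requires $z_i=a$.
- A switch involving a port requires $z_i=*$ and the values of $y_1,y_2$ named by the port.

Consider a crossing of two good states. If the control is a pair or a situation, the result represents the same configuration as the two states. If the control is a port, the two states are equal. If the control is a gate, a new state arises only from the values $\{10,01\}$ or $\{11,00\}$ of $y_1y_2$. In both cases, $\beta[\kappa]$ and $\gamma[\kappa]$ are accepted. Then $\alpha[\kappa]$ is accepted too, and all four states with this gate and this $\kappa$ are good.

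For the second claim, call a state *plain* if its control is a pair or a situation. All plain states representing one configuration are connected by moves. Indeed, $y_1$ and $y_2$ can be changed freely through $*$, and a situation $(q,j,i,a)$ can be switched to $(q,j)$ after setting $z_i=a$.

We show by induction that the plain states of every accepted configuration are derivable. This holds for the accepting final configuration. Suppose that it holds for $\beta[\kappa]$ and $\gamma[\kappa]$, where $\rho=(\alpha,\beta,\gamma)$ is a gate at cell $i$.

From the state with control $\beta$, $z_i=*$, and $y_1y_2=10$, we move through $\rho^{10}$ to $\rho$. In the same way, we reach $\rho$ with $y_1y_2=01$ from $\gamma$. A crossing gives $y_1y_2=11$. We then move through $\rho^{11}$ to $\alpha$, which is a plain state of $\alpha[\kappa]$. ∎

### B. Encoding by Binary Distributions

Let $\Sigma$ consist of all literals and of two new events $d_c$ and $e_c$ for each variable $c$. Put
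$$E_c=D_c\cup\{d_c,e_c\},\qquad \Omega=\{e_c\mid c\text{ a variable}\},$$
and, for every literal $v\in D_c$, put
$$H_v=\{v\}\cup\{d_{c'}\mid c'\neq c\}.$$
Every state, every set $H_v$, and the set $\Omega$ contain exactly one element of each $E_c$.

Let $\mathcal I$ consist of $S_0$, $\Omega$, and all sets $H_v$. The conclusion is the distribution
$$\Delta=\{\Sigma\setminus S\mid S\in\mathcal I\}.$$
Its components are incomparable because they are distinct and have equal cardinality. They cover $\Sigma$ because $S_0\cap\Omega=\emptyset$.

For disjoint nonempty sets $Y,Z\subseteq\Sigma$, we write $Y|Z$ for the binary distribution $\{\Sigma\setminus Y,\Sigma\setminus Z\}$. A relation satisfies $Y|Z$ if and only if it is closed under the following operation: take two tuples that agree outside $Y\cup Z$, and replace the values of the first on $Y$ by those of the second.

The set $\mathcal D$ of premises consists of the following distributions.

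- **(P1)** For every switch $Y\subseteq D_c$, the distribution $Y|Z$ with $Z=\Sigma\setminus(Y\cup K_Y)$, where
$$K_Y=(E_c\setminus Y)\cup\{\text{literals in conflict with a literal of }Y\}.$$
- **(P2)** The distribution $D_{y_1}|D_{y_2}$.
- **(P3)** The distribution $G|\Omega$.

In (P1), the set $Z$ is nonempty because it contains $d_{c'}$ for $c'\ne c$. Both $\mathcal D$ and $\Delta$ can be constructed in polynomial time.

**Theorem 11.** Deciding whether $\mathcal D\models\Delta$ is EXPTIME-complete, even if all members of $\mathcal D$ are binary. Likewise, implication between join dependencies is EXPTIME-complete, even if all premises are multivalued dependencies.

*Proof.* By Theorem 3, the two problems coincide and belong to EXPTIME. We show that the constructed set $\mathcal D$ implies $\Delta$ if and only if $M$ accepts the input.

*Suppose that $M$ accepts.* Let $r$ satisfy $\mathcal D$, and let $t$ be a tuple such that, for every $S\in\mathcal I$, some $f_S\in r$ agrees with $t$ outside $S$. We need to show that $t\in r$.

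For a state $S$, let $t^S$ be the tuple that has the value $f_{H_v}(v)$ at each $v\in S$ and agrees with $t$ elsewhere.

Consider a move from a state $S$ that replaces $u$ by $v$ along a switch $Y=\{u,v\}$, where possibly $u=v$. Let $f\in r$ agree with $t$ outside $S$. Since $S$ and the result of the move are conflict-free, $S$ is disjoint from $K_Y$. The set $H_v$ is disjoint from $K_Y$ as well. Thus, $f$ and $f_{H_v}$ agree on $K_Y$. By (P1), the relation $r$ contains the tuple obtained from $f$ by setting the value at $v$ to $f_{H_v}(v)$ and, if $u\ne v$, the value at $u$ to $t(u)$.

Applying this observation to the switches $\{v\}$, $v\in S_0$, turns $f_{S_0}$ into $t^{S_0}$. Hence $t^{S_0}\in r$. The same observation shows that the set of states $S$ with $t^S\in r$ is closed under moves. By (P2), it is also closed under crossings. Lemma 10 therefore gives $t^G\in r$.

Finally, $t^G$ and $f_\Omega$ agree outside $G\cup\Omega$. Replacing the values of $t^G$ on $G$ by those of $f_\Omega$ yields $t$. Hence $t\in r$ by (P3).

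*Suppose that $M$ does not accept.* We identify subsets of $\Sigma$ with $0/1$ tuples. Let $r$ consist of the good states, the sets $H_v$, and $\Omega$. Then $\mathcal I\subseteq r$. The empty set agrees with each $S\in\mathcal I$ on $\Sigma\setminus S$, but it is not in $r$. Thus, $r$ violates $\Delta$.

It remains to show that $r$ satisfies every premise $Y|Z$. Let $S_1,S_2\in r$ agree outside $Y\cup Z$, and put
$$S=(S_1\setminus Y)\cup(S_2\cap Y).$$

For (P1), let $Y\subseteq D_c$, and assume that $S\ne S_1$. The sets $S_1$ and $S_2$ agree on $E_c\setminus Y$, and each contains exactly one element of $E_c$. Hence $Y=\{u,v\}$ with $u\neq v$, $u\in S_1$, and $v\in S_2$. If $S_1=H_u$, then $S=H_v\in r$. Otherwise, $S_1$ is a good state. The set $S_2$ is a state or $H_v$, and so it contains no literal in conflict with $v$. Since $S_1$ and $S_2$ agree on $K_Y$, neither does $S_1$. Therefore, $S$ is a state obtained from $S_1$ by a move, and it is good by Lemma 10.

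For (P2), the sets $S_1$ and $S_2$ contain the same events $d_c$ and $e_c$. If both are states, then $S$ results from a crossing, and it is good by Lemma 10. Otherwise, both are $\Omega$, or they are $H_u$ and $H_v$ for literals $u,v$ of the same variable. In these cases, $S\in\{S_1,S_2\}$.

For (P3), if $S_1$ and $S_2$ agree on $\Omega$, then $S=S_2$. Otherwise, one of them is $\Omega$, and the other is contained in $G$. The only possible member of $r$ contained in $G$ is $G$ itself. But $G$ is not good, and so this case does not occur.

Thus, $r$ satisfies $\mathcal D$ and violates $\Delta$, which completes the proof. ∎

In particular, no polynomial-time algorithm decides whether multivalued dependencies imply a join dependency. The problem is not in NP unless NP = EXPTIME.

## VI. Conclusions

We showed that implication between distributions does not depend on the order of events. After the witnesses receive private copies of events, the gluing argument of [1] places all of them in one string, and the problem becomes relational.

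As a result, reductions of distributions can be verified in polynomial time, and a reduction of minimum width can be constructed in polynomial time whenever a reduction exists. General implication is EXPTIME-complete, which also determines the complexity of implication for join dependencies.

Two questions are not addressed here. We minimize the width of a reduction, but not the number of its members. Moreover, our counterexamples are not prefix-closed. Every implication found by our procedures holds for prefix-closed languages, but further implications may hold for that class.
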